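\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\dat}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introH}{Theorem \ref{thm:H}}
\newtheorem*{introGal}{Theorem \ref{thm:Gal}}
\newtheorem*{introC}{Theorem \ref{thm:C}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
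\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Tambara-Yamagami Categories without Pentagons]{Tambara-Yamagami Categories over the Reals:\\ A Proof without Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plavnik, Sanford, and Sconce classified the non-split Tambara-Yamagami categories over the real numbers by solving three systems of sixteen pentagon equations. We obtain all three families from one short argument, in which the category is realized by endomorphisms of a Leavitt algebra. The argument also shows that their equivalence criterion fails for one class of data in the real-complex family, and it supplies the correct criterion there.
\end{abstract}

\maketitle

\section{Introduction}

In 1998, Tambara and Yamagami \cite{TY} classified the fusion categories whose simple objects are a group of invertible objects and one more object $m$, with $m\otimes m$ a sum of invertibles. They assumed that simple objects have only scalar endomorphisms, wrote the associators in coordinates, and solved sixteen families of pentagon equations. Etingof, Nikshych, and Ostrik \cite{ENO} later derived the result, over algebraically closed fields, from their theory of graded extensions.

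Over $\R$, the endomorphism algebra of a simple object can also be $\C$ or $\HH$. Plavnik, Sanford, and Sconce \cite{PSS} showed that this leads to three further families, and classified each by a separate coordinate computation. These categories have since been used in the study of braidings \cite{GJS} and of time-reversal symmetry \cite{WS}. We know of no other proof of their classification.

This article treats the three families, and the split categories over $\R$ and $\C$, all at once. No pentagon or hexagon equation is written down, and we use neither the theorem of Tambara and Yamagami nor extension theory. The uniform statement is Theorem \ref{thm:main}. It specializes to the following versions of Theorems 5.4, 7.1, and 6.10 of \cite{PSS}. The terminology is explained in Section \ref{sec:prelim}.

\begin{introH}
The Tambara-Yamagami categories with $\End(\one)\cong\R$ and $\End(m)\cong\HH$ are, up to equivalence, the categories $\cC_\HH(A,\chi,\tau)$, where $\chi$ is a nondegenerate symmetric $\R^\times$-valued bicharacter on a finite group $A$ and $\tau=\pm1/\sqrt{4|A|}$. Two of them are equivalent if and only if $\tau=\tau'$ and $(A,\chi)\cong(A',\chi')$.
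\end{introH}

\begin{introGal}
The Tambara-Yamagami categories with $\End(\one)\cong\C$ and $m$ Galois nontrivial are, up to equivalence, the categories $\cC_{\overline\C}(A,\chi)$, where $\chi$ is a nondegenerate skew-symmetric $\C^\times$-valued bicharacter on a finite group $A$. Two of them are equivalent if and only if $(A',\chi')$ is isomorphic to $(A,\chi)$ or to $(A,\overline\chi)$.
\end{introGal}

\begin{introC}
The Tambara-Yamagami categories with $\End(\one)\cong\R$ and $\End(m)\cong\C$ are, up to equivalence, the categories $\cC_\C(G,g,\chi,\tau)$. Here $G=A\rtimes\Z/2\Z$ is a finite generalized dihedral group, $g\in\Gal(\C/\R)$, $\tau=\pm1/\sqrt{2|G|}$, and $\chi$ is a bicocycle on $G$ that is symmetric with respect to $g$ and nondegenerate on $A$.

Call the quadruple \emph{exceptional} if $g\ne\id$ and $\chi(a,a)=-1$ for some $a\in A$. If it is not exceptional, then $\cC_\C(G,g,\chi,\tau)\simeq\cC_\C(G',g',\chi',\tau')$ if and only if $g=g'$ and there are an isomorphism $f:G\to G'$ with $f(A)=A'$, an element $h\in\Gal(\C/\R)$, and $\lambda\in S^1$ such that
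\begin{equation}\label{eq:PSS}
\chi'\big(f(a),f(b)\big)=\frac{\lambda\,\lambda^{ab}}{\lambda^a\lambda^b}\,\chi(a,b)^h\quad(a,b\in G),\qquad\frac{\tau'}{\tau}=\frac{\lambda}{\lambda^g}.
\end{equation}
If it is exceptional, then the categories are equivalent if and only if $g=g'$ and $(A',\chi'|_{A'})$ is isomorphic to $(A,\chi|_A)$ or to $(A,\overline\chi|_A)$.
\end{introC}

\begin{remark}
In \cite[Theorem 6.10]{PSS}, the criterion \eqref{eq:PSS} is asserted for all quadruples. It is always sufficient, but for exceptional quadruples it is \emph{not} necessary; Example \ref{ex:counter} is a counterexample with $|G|=4$. Every other assertion of the three theorems is proved here as stated there. All our references to \cite{PSS} are to its 2023 arXiv text.
\end{remark}

The method goes back to Izumi \cite{I93,I01,I15}, who described unitary near-group categories by endomorphisms of Cuntz algebras. The elements $S_a$ and $U_a$ below, the normalizations $\alpha_a\rho=\rho$ and $U_aS=S$, and the shape of $\rho$ in the split case are his. Evans and Gannon \cite{EG} removed unitarity by using Leavitt algebras, and the algebra $\cO(\cC)$ of Section \ref{sec:general} is the algebraic form of a construction of Doplicher and Roberts \cite{DR}. What we add is the extension to division algebras and semilinear endomorphisms, and the resulting proof of the classification. Categories of endomorphisms are strictly associative, so only two things need to be checked: that $\rho$ exists, which amounts to the nondegeneracy of $\chi$, and that $\rho^2$ decomposes correctly, which amounts to its symmetry. The same two computations also prove that these conditions are necessary.

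Section \ref{sec:prelim} fixes notation. Section \ref{sec:construction} constructs the categories, and Section \ref{sec:general} shows that there are no others and decides when two are equivalent. Sections \ref{sec:easy} and \ref{sec:complex} read off the three theorems above.

\section{Preliminaries}\label{sec:prelim}

A fusion category over $\R$ is an $\R$-linear finite semisimple rigid monoidal category with simple unit $\one$; see \cite{EGNO} for background. Equivalences are $\R$-linear and monoidal. We use three classical facts: every monoidal category is equivalent to a strict one (Mac Lane), the finite dimensional real division algebras are $\R$, $\C$, and $\HH$ (Frobenius), and every $\R$-algebra automorphism of $\HH$ is inner (Skolem-Noether).

\subsection{Tambara-Yamagami Categories and Their Data}

A \emph{Tambara-Yamagami category} is a fusion category over $\R$ whose simple objects, up to isomorphism, are a group $G$ of invertible objects and one further object $m$, such that $m\otimes m$ is a sum of objects in $G$. Then $a\otimes m\cong m\cong m\otimes a$ for $a\in G$, and $m$ is self-dual. The object $m$ can be invertible only if $G$ is trivial, so equivalences always preserve it.

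The field $K=\End(\one)$ embeds in the center $Z$ of $D=\End(m)$ by $k\mapsto k\otimes\id_m$. Hence
\[(K,D)\in\{(\R,\R),\ (\R,\C),\ (\R,\HH),\ (\C,\C)\}.\]

\begin{remark}
In any fusion category over $\R$ with $\End(\one)=\C$, the same reasoning gives $\End(X)=\C$ for each simple $X$. So $\id_X\otimes k=k^{\gamma(X)}\otimes\id_X$ for some $\gamma(X)\in\Gal(\C/\R)$, and $X$ is called \emph{Galois nontrivial} if $\gamma(X)\neq\id$. Moving $k$ past $Y$ and then past $X$ shows that $\gamma=\gamma(X)\gamma(Y)$ on the simple summands of $X\otimes Y$. This is the Galois grading of \cite[Theorem 3.12]{PSS}.
\end{remark}

Put $n=\dim_KD$, and let $B$ be the $K$-basis $\{1\}$, $\{1,i\}$, or $\{1,i,j,k\}$ of $D$. Let $\pi:D\to K$ take the coefficient of $1$, so that $\pi(xy)=\pi(yx)$ and $\pi(s^{-1}t)=\delta_{s,t}$ for $s,t\in B$. The group $\Gamma=\Gal(Z/K)$ has order two when $(K,D)=(\R,\C)$ and is trivial otherwise, so it acts on $D$. A \emph{standard involution} $x\mapsto x^g$ is the identity of $\R$, either element of $\Gal(\C/\R)$, or the conjugation of $\HH$. It reverses products and commutes with $\Gamma$ and $\pi$.

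Let $G\to\Gamma$ be a surjection of finite groups with kernel $A$, and write $x^a$ for the resulting action on $D$. Following \cite{PSS}, a function $\chi:G\times G\to Z^\times$ is a \emph{bicocycle} if $\chi(a,bc)=\chi(a,b)\chi(a,c)^b$ and $\chi(ab,c)=\chi(a,c)^b\chi(b,c)$, and it is \emph{symmetric} with respect to $g$ if $\chi(a,b)=\chi(b,a)^{gab}$. We prefer to compute with
\[\kappa(a,b):=\chi(a,b)^a,\]
for which the bicocycle conditions read
\begin{equation}\label{eq:bicocycle}
\kappa(a,bc)=\kappa(a,b)\kappa(a,c)^b,\qquad\kappa(ab,c)=\kappa(a,c)\kappa(b,c)^a,
\end{equation}
and symmetry reads $\kappa(a,b)=\kappa(b,a)^g$. On $A\times A$ the functions $\kappa$ and $\chi$ are the same bicharacter. We call them \emph{nondegenerate} if $\kappa(-,a)$ is nontrivial on $A$ for all $1\neq a\in A$. This forces $A$ to be abelian.

\begin{definition}
A \emph{datum} $\dat$ consists of a pair $(K,D)$ as above, a standard involution $g$, a surjection $G\to\Gamma$, a nondegenerate bicocycle $\chi$ that is symmetric with respect to $g$, and a real number $\tau$ with $n|G|\tau^2=1$.
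\end{definition}

The following form of the orthogonality of characters is the only sum we need to evaluate. Sums over $b,s$ always run over $G\times B$.

\begin{lemma}\label{lem:fourier}
Let $\kappa$ satisfy \eqref{eq:bicocycle}, and put $\Phi_a(x)=\sum_{b,s}\kappa(b,a)\,s^ax^bs^{-1}$ for $a\in G$ and $x\in D$. Then $\Phi_1=n|G|\pi$. Moreover, $\Phi_a=0$ for all $a\ne1$ if and only if $\kappa$ is nondegenerate.
\end{lemma}

\begin{proof}
If $a\notin A$, then $D=\C$ and $\sum_ss^as^{-1}=0$, so $\Phi_a=0$. Let $a\in A$. We have $\sum_ssxs^{-1}=nx_0$, where $x_0=x$ if $D$ is commutative and $x_0$ is the real part of $x$ if $D=\HH$. Letting $w$ run over representatives of $G/A$, we get
\[\Phi_a(x)=n\sum_w\kappa(w,a)\Big(x_0\sum_{c\in A}\kappa(c,a)\Big)^w.\]
For $a=1$ this is $n|G|\pi(x)$. The elements of $\Gamma$ are linearly independent functions on $Z$, so $\Phi_a=0$ exactly when the inner sum vanishes, that is, when $\kappa(-,a)$ is nontrivial on $A$.
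\end{proof}

\subsection{Leavitt Algebras}

A \emph{Leavitt family} in a ring consists of elements $v_1,\dots,v_N$ and $v_1^*,\dots,v_N^*$ with $v_i^*v_j=\delta_{i,j}$ and $\sum_iv_iv_i^*=1$. The star is only a label. These relations say that the row $(v_i)$ is invertible with inverse the column $(v_i^*)$. So the $v_i$ determine the $v_i^*$, and whatever commutes with all $v_i$ commutes with all $v_i^*$. Any element $r$ is determined by the products $rv_i$, and also by the products $v_i^*r$.

For a nonzero finite dimensional $K$-vector space $V$, the \emph{Leavitt algebra} $L(V)$ is the $K$-algebra generated by $V$ and $V^*$, subject to the condition that a basis and its dual basis form a Leavitt family \cite{Lea}. It is nonzero, since it acts on any infinite dimensional space $H\cong V\otimes H$. A homomorphism out of $L(V)$ is determined by its values on $K$ and $V$, and $GL(V)$ acts on $L(V)$ by automorphisms.

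We grade $L(V)$ by $\deg V=2$ and $\deg V^*=-2$. By the relations, each homogeneous element lies in some $V^p(V^*)^q$, which is a copy of $\Hom_K(V^{\otimes q},V^{\otimes p})$. In particular $\End_K(V)=VV^*\subset L(V)$. A nonzero homogeneous element has a nonzero matrix entry in $K$, so it generates the unit ideal. Thus graded homomorphisms from $L(V)$ to nonzero graded algebras are injective.

For a $\Z$-graded $\R$-algebra $\cO$, let $\cE(\cO)$ be the following strict monoidal category. An object is a pair $(\sigma,p)$ of a graded $\R$-algebra endomorphism and an integer. A morphism $(\sigma,p)\to(\sigma',p')$ is an element $u\in\cO$ of degree $p'-p$ with $u\sigma(r)=\sigma'(r)u$ for all $r\in\cO$. Composition is multiplication. The tensor product is $(\sigma,p)\otimes(\sigma',p')=(\sigma\sigma',p+p')$ on objects, and $u\otimes u'=u\sigma(u')$ when $u$ has source $(\sigma,p)$.

\section{Tambara-Yamagami Fusion Categories: Construction}\label{sec:construction}

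Fix a datum, except that $\kappa$ is not yet assumed to be symmetric. Let $V=\bigoplus_{a\in G}DS_a$ be the free left $D$-module on symbols $S_a$, and put $S=S_1$ and $\cO=L(V)$. Left multiplication embeds $D$ in $\End_K(V)\subset\cO$. Define $S_a^*\in V^*$ by $S_a^*xS_b=\delta_{a,b}\pi(x)$. The basis $\{sS_a\}$ of $V$ then has dual basis $\{S_a^*s^{-1}\}$. From now on, $x,y,z$ denote elements of $D$.

Define automorphisms $\alpha_a$ of $\cO$, and elements $\tilde x$ and $U_a$ of $\End_K(V)$, by
\begin{equation}\label{eq:ops}
\alpha_a(yS_b)=y^aS_{ab},\qquad\tilde x\,yS_b=yx^{gb}S_b,\qquad U_a\,yS_b=\kappa(b,a)y^aS_b.
\end{equation}
Then $\alpha$ is an action of $G$, and $x\mapsto\tilde x$ is an $\R$-algebra map whose image commutes with $D$ and which equals $g$ on $K$. Evaluating on $V$ and using \eqref{eq:bicocycle} gives
\begin{equation}\label{eq:rels}
\begin{gathered}
\alpha_a(x)=x^a,\quad\alpha_a(\tilde x)=\tilde x,\quad\alpha_a(S_b^*)=S_{ab}^*,\quad\alpha_a(U_b)=\kappa(a,b)^{-1}U_b,\\
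U_aU_b=U_{ab},\qquad U_ax=x^aU_a,\qquad U_a\tilde x=\widetilde{x^a}\,U_a.
\end{gathered}
\end{equation}
The elements $T=\tau\sum_{b,s}sS_bs^{-1}$ and $T^*=\tau\sum_{b,s}sS_b^*s^{-1}$ are characterized by
\begin{equation}\label{eq:T}
S_b^*y\,T=\tau y=T^*yS_b\qquad\text{for all }b,y.
\end{equation}
It follows that they commute with $D$ and are fixed by each $\alpha_a$. By Lemma \ref{lem:fourier},
\begin{equation}\label{eq:orth}
T^*\tilde xU_aT=\tau^2\Phi_a(x^g)=\delta_{a,1}\pi(x)^g.
\end{equation}

\begin{lemma}\label{lem:rho}
There is a unique graded $\R$-algebra endomorphism $\rho$ of $\cO$ that equals $g$ on $K$ and satisfies
\[\rho(xS_a)=\tilde x\,U_aTU_a^{-1}.\]
Its image commutes with $D$, and for all $r\in\cO$,
\[\rho(x)=\tilde x,\qquad\rho(S_a^*)=U_aT^*U_a^{-1},\qquad\alpha_a\rho=\rho,\qquad U_a\rho(r)=\rho\alpha_a(r)U_a.\]
\end{lemma}

\begin{proof}
Put $e_{s,a}=\tilde sU_aT\in VD$ and $e_{s,a}^*=T^*U_a^{-1}\tilde s^{-1}\in DV^*$. By \eqref{eq:orth}, $e^*_{s,a}e_{t,b}=\delta_{s,t}\delta_{a,b}$. The row $(e_{s,a})$ is the row $(sS_a)$ times a square matrix $M$ over $D$. Likewise the column $(e_{s,a}^*)$ is a square matrix $M'$ over $D$ times the column $(S_a^*s^{-1})$. We have just seen that $M'M=1$. Hence $MM'=1$, which says that $\sum e_{s,a}e_{s,a}^*=1$. So the elements $e_{s,a}U_a^{-1}$ and $U_ae_{s,a}^*$ form a Leavitt family. This defines $\rho$ and gives $\rho(S_a^*)$.

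For $v\in V$ we have $\rho(x)\rho(v)=\rho(xv)=\tilde x\rho(v)$, so $\rho(x)=\tilde x$. The remaining claims need only be checked on $V$. There they follow from \eqref{eq:rels} and the fact that $U_aTU_a^{-1}$ commutes with $D$.
\end{proof}

\begin{lemma}\label{lem:square}
The identity $\rho^2(r)S=Sr$ holds for all $r\in\cO$ if and only if $\kappa$ is symmetric. In that case
\begin{equation}\label{eq:square}
\rho^2(r)=\sum_{b,s}sS_b\,\alpha_b(r)\,S_b^*s^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We test identities by multiplying on the left by $\rho(\eta)$, where $\eta=S_b^*y$. This loses no information, because $\rho$ preserves Leavitt families. By \eqref{eq:ops} and the symmetry of $\pi(xy)$,
\[\eta\,\tilde xU_a=S_b^*\big(x^{gb}y\kappa(b,a)\big)^a,\qquad\eta\,U_a^{-1}=S_b^*y^a\kappa(b,a)^{-1}.\]
Together with \eqref{eq:T}, the formulas for $\rho$ give
\begin{equation}\label{eq:two}
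\eta\,\rho(xS_a)=\tau U_a^{-1}x^{gb}y\kappa(b,a),\qquad\rho(\eta)S_a=\tau\kappa(a,b)^{-1}y^{ga}U_b.
\end{equation}
Let $v=xS_a$. Since $\rho(z)S=z^gS$ and $D$ commutes with $\rho(\cO)$, we obtain
\begin{align*}
\rho(\eta)\,\rho^2(v)S&=\rho\big(\eta\rho(v)\big)S=\tau y^gx^b\,\kappa(b,a)^g\,\rho(U_a^{-1})S,\\
\rho(\eta)\,Sv&=\tau y^gU_bv=\tau y^gx^b\,\kappa(a,b)\,S_a.
\end{align*}
If these always agree, then $b=1$ gives $\rho(U_a^{-1})S=S_a$, and general $b$ gives symmetry.

Conversely, let $\kappa$ be symmetric. Two uses of the second formula in \eqref{eq:two} give
\[\rho(\eta)\,\rho(U_a^{-1})S=\rho(\eta U_a^{-1})S=\tau\big(\kappa(b,a)^g\big)^{-1}y^{ga}U_b=\rho(\eta)S_a.\]
So $\rho(U_a^{-1})S=S_a$, and therefore $\rho^2(v)S=Sv$ for all $v\in V$. Applying $\alpha_b$ and multiplying by $s$, we find $\rho^2(v)sS_b=sS_b\alpha_b(v)$. Thus the two sides of \eqref{eq:square} are homomorphisms that agree on $V$ and on $K$. They are therefore equal, and $\rho^2(r)S=Sr$ follows.
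\end{proof}

Now let $\dat$ be a datum. Let $\cC(\dat)$ be the additive envelope of the full monoidal subcategory of $\cE(\cO)$ generated by the objects $a=(\alpha_a,0)$ and $m=(\rho,1)$.

\begin{proposition}\label{prop:exists}
$\cC(\dat)$ is a Tambara-Yamagami category with group $G$, $\End(\one)=K$, and $\End(m)=D$.
\end{proposition}

\begin{proof}
We have $a\otimes b=ab$, $a\otimes m=m$, and $U_a:m\cong m\otimes a$. By \eqref{eq:square}, $m\otimes m$ is the sum of $n$ copies of each $a$. There are no nonzero morphisms between $a$ and $m$, because $\cO$ has no elements of odd degree.

Let $u:a\to b$, say $u\in V^p(V^*)^p$. If $p>0$, then $u=\alpha_b(S^*)\,u\,\alpha_a(S)$ lies in $V^{p-1}(V^*)^{p-1}$. By induction $u\in K$, and $uS_a=S_bu$ shows that $u=0$ unless $a=b$. Thus $\Hom(a,b)=\delta_{a,b}K$, and so $\Hom(\one,m\otimes m)=DS$.

By \eqref{eq:T}, $S^*\rho(S)=\tau=\rho(S^*)S$. So $S$ and $\tau^{-1}S^*$ make $m$ its own dual. Finally $D\subset\End(m)$, and if $u\in\End(m)$, then $uS=xS$ for some $x\in D$. Hence
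\[\tau(u-x)=(u-x)\rho(S^*)S=\rho(S^*)(u-x)S=0,\]
so $\End(m)=D$. Every object is now a sum of the pairwise orthogonal dualizable objects $a$ and $m$, whose endomorphism algebras are division algebras. So $\cC(\dat)$ is semisimple and rigid.
\end{proof}

\section{Analysis of the General Case}\label{sec:general}

Let $\cC$ be any Tambara-Yamagami category, which we may take to be strict. We will find the objects of Section \ref{sec:construction} inside $\cC$, and we give them the same names.

\subsection{The algebra of the category}

Put
\[\cO(\cC)=\bigoplus_{d\in\Z}\varinjlim_p\Hom(m^{\otimes p},m^{\otimes(p+d)}),\]
where $u$ is identified with $u\otimes\id_m$. The transition maps are injective, since $\one$ is a summand of $m\otimes m$. Under composition $\cO(\cC)$ is a graded algebra that contains $D$ and has $K$ in its center. It has the endomorphism $\rho(r)=\id_m\otimes r$, whose image commutes with $D$.

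Choose isomorphisms $l_a:a\otimes m\to m$, with $l_1=\id$. They define further endomorphisms
\[\alpha_a(r)=(l_a\otimes\id)(\id_a\otimes r)(l_a^{-1}\otimes\id)\]
of $\cO(\cC)$, which preserve $D$. Let $X$ be a word in the letters $a\in G$ and $m$, with $p$ letters $m$. Using the $l_a$ to absorb the invertible letters, starting from the right, gives an isomorphism $l_X:X\otimes m\to m^{\otimes(p+1)}$. For a morphism of words $u:X\to Y$, put $[u]=l_Y(u\otimes\id_m)l_X^{-1}\in\cO(\cC)$. This assignment is faithful, $K$-linear, and compatible with composition, and
\[[u\otimes\id]=[u],\qquad[\id_m\otimes u]=\rho[u],\qquad[\id_a\otimes u]=\alpha_a[u],\qquad[l_a]=1.\]
By the interchange law, $[u]$ intertwines the composites of $\rho$ and the $\alpha_a$ spelled by $X$ and $Y$. In other words, we have a faithful strict monoidal functor
\begin{equation}\label{eq:functor}
\{\text{words in }\cC\}\longrightarrow\cE\big(\cO(\cC)\big),\qquad a\mapsto(\alpha_a,0),\quad m\mapsto(\rho,1),\quad u\mapsto[u].
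\end{equation}

From $[l_a]=1$ we get $\alpha_a\rho=\rho$, so $\alpha_a$ fixes $K=\rho(K)$. An isomorphism $a\otimes b\to ab$ gives an element $\mu_{a,b}\in D^\times$ with $\alpha_{ab}=\Ad(\mu_{a,b})\alpha_a\alpha_b$. Replacing $l_a$ by $xl_a$ replaces $\alpha_a$ by $\Ad(x)\alpha_a$. So restriction to $Z$ defines a homomorphism $G\to\Gamma$ that does not depend on the $l_a$.

Put $V_a=[\Hom(a,m\otimes m)]$. By rigidity $\Hom(a,m\otimes m)\cong\Hom(a\otimes m,m)$, so $V_a$ is a one dimensional left $D$-module. Since $m\otimes m$ is a sum of objects $a$ with $\End(a)=K$, a union of $K$-bases of the $V_a$ is part of a Leavitt family, with dual elements in the spaces $[\Hom(m\otimes m,a)]$. Choose $0\ne S\in V_1$, and define $S^*:m\otimes m\to\one$ by $S^*xS=\pi(x)$. Then $V_a=D\alpha_a(S)$. The equation
\[\rho(x)S=x^gS\]
defines an anti-automorphism $g$ of $D$, and multiplying $S$ by $y$ composes $g$ with $\Ad(y)$. By Skolem-Noether we may assume that $g$ is standard.

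An isomorphism $m\to m\otimes a$ gives an automorphism $U_a$ of $m\otimes m$ with
\[[\Hom(m,m\otimes a)]=DU_a=U_aD,\qquad U_a\rho(r)=\rho\alpha_a(r)U_a.\]
This space is stable under each $\alpha_b$, because $[l_b]=1$. We normalize $U_a$ by $U_aS=S$. Then $U_axS=U_a\rho(x^g)S=\alpha_a(x^g)^gS$, and since $U_a$ normalizes $D$,
\begin{equation}\label{eq:Ux}
U_ax=\alpha_a(x^g)^g\,U_a.
\end{equation}

\subsection{Choosing a frame}

\begin{lemma}\label{lem:action}
The map $G\to\Gamma$ is surjective. The $l_a$ can be chosen so that $\alpha_a(x)=x^a$ for all $x\in D$, and $\mu_{a,b}\in K$ for all $a,b$.
\end{lemma}

\begin{proof}
There is nothing to prove if $D=K$. If $D=\HH$, Skolem-Noether lets us choose $l_a$ so that $\alpha_a$ fixes $\HH$, and then $\mu_{a,b}$ is central in $\HH$.

Let $(K,D)=(\R,\C)$. Suppose that $G$ acts trivially on $\C$. Applying $\alpha_a$ to $\rho(i)S=i^gS$ shows that $\rho(i)-i^g$ kills every $V_a$, so $\rho(i)=i^g$. Then $0=\rho(S^*iS)=i^g\rho(S^*S)=i^g$, which is absurd.

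So some $w\in G$ conjugates, and by \eqref{eq:Ux} the element $U=U_w$ satisfies $Ux=\overline xU$. Keep $U$ fixed. Each $\alpha_a$ multiplies it by a complex number, and replacing $l_a$ by $xl_a$ multiplies that number by $x/\overline x$. We can therefore make all these numbers positive. Applying $\alpha_{ab}=\Ad(\mu_{a,b})\alpha_a\alpha_b$ to $U$ now shows that $\mu_{a,b}/\overline{\mu_{a,b}}$ is positive. Hence $\mu_{a,b}$ is real.
\end{proof}

Choose the $l_a$ in this way, so that $\alpha$ is an action of $G$. Put $S_a=\alpha_a(S)$ and $V=\bigoplus_aDS_a$. The resulting graded map $L(V)\to\cO(\cC)$ is injective. It is also surjective: $\cO(\cC)$ has no odd part, $D\subset VV^*$, and inserting $\sum v_iv_i^*=1$ on both sides shows that $\Hom(m^{\otimes(2q+1)},m^{\otimes(2p+1)})\subset V^pD(V^*)^q$. We identify $\cO(\cC)$ with $L(V)$. The automorphisms $\alpha_a$ are those of \eqref{eq:ops}, and $\rho(x)=\tilde x$ because $\rho(x)yS_b=y\alpha_b(\rho(x)S)$.

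Equation \eqref{eq:Ux} now reads $U_ax=x^aU_a$, and the same holds for $\alpha_b(U_a)\in DU_a$. Hence
\begin{equation}\label{eq:kappa}
\alpha_b(U_a)=\kappa(b,a)^{-1}U_a\qquad\text{with }\kappa(b,a)\in Z^\times.
\end{equation}
We have $U_aU_b=U_{ab}$, since both sides fix $S$ and, as $\mu_{a,b}\in K$, lie in $DU_{ab}$. This and $\alpha_a\alpha_b=\alpha_{ab}$ show that $\kappa$ satisfies \eqref{eq:bicocycle}. Applying $\alpha_b$ to $U_aS=S$ shows that $U_a$ is given by \eqref{eq:ops}. Finally,
\begin{equation}\label{eq:rhoV}
\rho(xS_a)=\rho(x)\,\rho\alpha_a(S)=\tilde xU_a\rho(S)U_a^{-1},
\end{equation}
so it only remains to find $\rho(S)$.

\begin{lemma}\label{lem:tau}
The bicocycle $\kappa$ is nondegenerate. The element $\tau=S^*\rho(S)$ lies in $Z$ and satisfies $n|G|\tau^g\tau=1$, and $\rho(S)=\sum_{b,s}sS_b\tau^bs^{-1}$.
\end{lemma}

\begin{proof}
Both $\tau$ and $\sigma=\rho(S^*)S$ lie in $\End(m)=D$. We have $S^*\rho^2(r)=rS^*$ by \eqref{eq:functor}, and $S^*\rho(x)=S^*x^g$ by \eqref{eq:ops}. Therefore
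\begin{gather*}
x\tau=S^*\rho^2(x)\rho(S)=S^*\rho(x^g)\rho(S)=S^*x\rho(S)=\tau x,\\
S^*\sigma^g=S^*\rho(\sigma)=S^*\rho^2(S^*)\rho(S)=S^*S^*\rho(S)=S^*\tau.
\end{gather*}
So $\tau\in Z$ and $\sigma=\tau^g$. The image of $\rho$ commutes with $D$ and is fixed by $\alpha_b$, whence $S_b^*y\rho(S)=\tau^by$ and $\rho(S^*)yS_b=y\sigma^b$. The first identity gives the formula for $\rho(S)$. The second, with \eqref{eq:rhoV}, gives
\[\delta_{a,1}\pi(x^g)=\rho(S^*xS_a)U_a=\rho(S^*)\tilde xU_a\rho(S)=\Phi_a(x^g\sigma\tau).\]
By Lemma \ref{lem:fourier}, the case $a=1$ yields $n|G|\sigma\tau=1$, and the cases $a\neq1$ yield nondegeneracy.
\end{proof}

For $\lambda\in Z^\times$, replacing $S$ by $\lambda^{-1}S$ replaces $S^*$ by $S^*\lambda$ and $\tau$ by $\tau\lambda/\lambda^g$. If $g$ is trivial on $Z$, then $\tau$ is real by Lemma \ref{lem:tau}. Otherwise such a replacement makes it real. Thus $\cC$ has a frame in the following sense.

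\begin{definition}
A \emph{frame} of $\cC$ consists of an identification of $\End(m)$ with $\R$, $\C$, or $\HH$, isomorphisms $l_a$ as in Lemma \ref{lem:action}, and a nonzero $S:\one\to m\otimes m$ for which $g$ is standard and $\tau$ is real.
\end{definition}

\begin{proposition}\label{prop:all}
The quantities $g,\kappa,\tau$ attached to a frame form a datum $\dat$, and $\cC\simeq\cC(\dat)$.
\end{proposition}

\begin{proof}
Since $\tau$ is real, Lemma \ref{lem:tau} gives $n|G|\tau^2=1$ and $\rho(S)=T$. By \eqref{eq:rhoV}, $\rho$ is the endomorphism of Lemma \ref{lem:rho}. As $S$ is a morphism $\one\to m\otimes m$, we have $\rho^2(r)S=Sr$, so $\kappa$ is symmetric by Lemma \ref{lem:square}. The monoidal functor \eqref{eq:functor} therefore lands in $\cC(\dat)$. By Proposition \ref{prop:exists} it is bijective on simple objects and on their endomorphism algebras, so it extends to an equivalence $\cC\simeq\cC(\dat)$.
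\end{proof}

\subsection{Changing the frame}

By \eqref{eq:rels} and \eqref{eq:T}, the category $\cC(\dat)$ has a frame with datum $\dat$, given by $l_a=\id$ and $S$. An equivalence carries a frame to a frame with the same datum, up to relabeling the group. So $\cC(\dat)\simeq\cC(\dat')$ exactly when $\dat'$ is, up to relabeling, the datum of some frame of $\cC(\dat)$.

Changing the identification of $\End(m)$ by an automorphism $h$ only replaces $\kappa$ by $\kappa^h$. With the identification fixed, any other frame has the form $l_a'=\xi_al_a$, $S'=\lambda^{-1}S$, with $\xi_1=1$. Here $\xi_a$ and $\lambda$ lie in $Z^\times$, because the action on $D$ and the involution $g$ must not change. The remaining conditions for a frame are that $\xi_a\xi_b^a/\xi_{ab}\in K$ and that $\tau'=\tau\lambda/\lambda^g$ is real. The new $\alpha_a$ and $U_b$ are
\[\alpha_a'=\Ad(\xi_a)\alpha_a,\qquad U_b'=\frac{\lambda^b}{\lambda\,\xi_b^g}\,\rho(\xi_b)\,U_b,\]
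where the factor $\rho(\xi_b)$ comes from the change in $l_b$ and the scalar ensures $U_b'S'=S'$. Substituting these in \eqref{eq:kappa} gives the new bicocycle, which is displayed in \eqref{eq:change} below. It is unaffected by scaling $\lambda$ by a positive number. Together with Propositions \ref{prop:exists} and \ref{prop:all}, this proves the classification.

\begin{theorem}\label{thm:main}
Every datum $\dat$ gives a Tambara-Yamagami category $\cC(\dat)$, and every Tambara-Yamagami category over $\R$ is equivalent to one of these. We have $\cC(\dat)\simeq\cC(\dat')$ if and only if $(K,D,g)=(K',D',g')$ and there exist
\begin{enumerate}
\item an isomorphism $f:G\to G'$ with $f(A)=A'$,
\item an element $h\in\Gal(Z/\R)$ and a scalar $\lambda\in Z$ with $|\lambda|=1$, and
\item a function $\xi:G\to Z^\times$ with $\xi_1=1$ and $\xi_a\xi_b^a/\xi_{ab}\in K$ for all $a,b\in G$,
\end{enumerate}
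such that for all $a,b\in G$,
\begin{equation}\label{eq:change}
\kappa'\big(f(a),f(b)\big)=\frac{\xi_a^b}{\xi_a}\Big(\frac{\xi_b^a}{\xi_b}\Big)^{g}\,\frac{\lambda^a\lambda^b}{\lambda\,\lambda^{ab}}\;\kappa(a,b)^h,\qquad\frac{\tau'}\tau=\frac\lambda{\lambda^g}.
\end{equation}
\end{theorem}

\section{Analysis of the Real-Quaternionic and Complex Galois Cases}\label{sec:easy}

When $(K,D)\neq(\R,\C)$, the group $\Gamma$ is trivial. Then $G=A$, $\kappa=\chi$ is a bicharacter, and \eqref{eq:change} reduces to
\begin{equation}\label{eq:easy}
\chi'\big(f(a),f(b)\big)=\chi(a,b)^h,\qquad\tau'/\tau=\lambda/\lambda^g.
\end{equation}

\begin{theorem}\label{thm:H}
Each triple of a finite group $A$, a nondegenerate symmetric bicharacter $\chi:A\times A\to\R^\times$, and $\tau=\pm1/\sqrt{4|A|}$ gives a Tambara-Yamagami category $\cC_\HH(A,\chi,\tau)$ with $\End(\one)\cong\R$ and $\End(m)\cong\HH$. Every such category is equivalent to one of these. Two of them are equivalent if and only if $\tau=\tau'$ and some isomorphism $f:A\to A'$ satisfies $\chi'(f(a),f(b))=\chi(a,b)$.
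\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $D=\HH$. Here $n=4$ and $Z=\R$, so $h$ is trivial and $\lambda=\lambda^g$ in \eqref{eq:easy}.
\end{proof}

\begin{theorem}\label{thm:Gal}
Each pair of a finite group $A$ and a nondegenerate skew-symmetric bicharacter $\chi:A\times A\to\C^\times$ gives a Tambara-Yamagami category $\cC_{\overline\C}(A,\chi)$ in which all simple objects are complex and $m$ is Galois nontrivial. Every such category is equivalent to one of these. Two of them are equivalent if and only if there are an isomorphism $f:A\to A'$ and $h\in\Gal(\C/\R)$ with $\chi'(f(a),f(b))=\chi(a,b)^h$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $K=D=\C$. Since $\rho=g$ on $K$, the object $m$ is Galois nontrivial exactly when $g$ is conjugation. The values of $\chi$ are roots of unity, so symmetry with respect to $g$ means $\chi(a,b)=\chi(b,a)^{-1}$. Taking $\lambda=i$ in \eqref{eq:easy} reverses the sign of $\tau$, so we may fix $\tau=1/\sqrt{|A|}$.
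\end{proof}

\begin{remark}
The cases $K=D$ with $g=\id$ give the split categories of \cite{TY} over $\R$ and over $\C$, the latter up to $\R$-linear equivalence.
\end{remark}

\section{Analysis of the Real-Complex Case}\label{sec:complex}

Let $(K,D)=(\R,\C)$, so that $n=2$ and $A$ has index two in $G$. We write $\cC_\C(G,g,\chi,\tau)$ for $\cC(\dat)$.

\begin{lemma}\label{lem:dihedral}
There is a unique $w\in G\setminus A$ with $\kappa(A,w)=1$. It satisfies $w^2=1$ and $wbw=b^{-1}$ for $b\in A$, so $G$ is generalized dihedral. The number $\epsilon=\kappa(w,w)$ satisfies $|\epsilon|=1$ and $\epsilon^g=\epsilon$, and
\begin{equation}\label{eq:normal}
\kappa(aw^p,bw^q)=\kappa(a,b)\,\epsilon^{pq}\qquad(a,b\in A,\ \ p,q\in\{0,1\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b\in A$ and $v\notin A$. Then $\kappa(-,v)$ is a character of $A$ and $\kappa(a,bv)=\kappa(a,b)\kappa(a,v)$, so $w$ exists and is unique by nondegeneracy. By \eqref{eq:bicocycle}, $\kappa(a,w^2)=1$ and $\kappa(a,wbw)=\overline{\kappa(a,b)}=\kappa(a,b^{-1})$. Nondegeneracy now gives the two relations. Symmetry gives $\kappa(w,A)=1$ and $\epsilon^g=\epsilon$. Then \eqref{eq:bicocycle} gives \eqref{eq:normal} and $\epsilon\overline\epsilon=\kappa(w,w^2)=1$.
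\end{proof}

Define the \emph{sign} $\nu\in\{\pm1\}$ of the datum to be the sign of $\tau$ if $g=\id$, and to be $\epsilon$ if $g\ne\id$. When $g\neq\id$, each $\chi(a,a)$ with $a\in A$ is $\pm1$, and the datum is \emph{exceptional} if $-1$ occurs.

\begin{theorem}\label{thm:C}
Let $G=A\rtimes\Z/2\Z$ be a finite generalized dihedral group, let $g\in\Gal(\C/\R)$ and $\tau=\pm1/\sqrt{2|G|}$, and let $\chi$ be a bicocycle that is symmetric with respect to $g$ and nondegenerate on $A$. Then $\cC_\C(G,g,\chi,\tau)$ is a Tambara-Yamagami category with $\End(\one)\cong\R$ and $\End(m)\cong\C$, and every such category is equivalent to one of these. Given a second quadruple, consider the conditions:
\begin{enumerate}
\item[(a)] $\cC_\C(G,g,\chi,\tau)\simeq\cC_\C(G',g',\chi',\tau')$;
\item[(b)] $g=g'$, and $(A',\chi'|_{A'})\cong(A,\chi^h|_A)$ for some $h\in\Gal(\C/\R)$;
\item[(c)] $g=g'$, and \eqref{eq:PSS} holds for some isomorphism $f:G\to G'$ with $f(A)=A'$, some $h\in\Gal(\C/\R)$, and some $\lambda\in S^1$.
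\end{enumerate}
If the first quadruple is not exceptional, then {\rm(a)} is equivalent to {\rm(c)}, and also to {\rm(b)} together with $\nu=\nu'$. If it is exceptional, then {\rm(a)} is equivalent to {\rm(b)}.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:dihedral}. Since $\chi(a,b)=\kappa(a,b)^a$, condition \eqref{eq:PSS} is the case $\xi\equiv1$ of \eqref{eq:change}. So (c) implies (a). On $A\times A$ the factors involving $\xi$ and $\lambda$ in \eqref{eq:change} are trivial, so (a) implies (b).

Suppose that (b) holds and $\nu=\nu'$. Extend the isomorphism $f:A\to A'$ by $f(w)=w'$. The factor involving $\lambda$ in \eqref{eq:change} is $(\overline\lambda/\lambda)^2$ if $a,b\notin A$, and is $1$ otherwise. By \eqref{eq:normal}, condition (c) thus asks for $\lambda\in S^1$ with
\[\epsilon'=(\overline\lambda/\lambda)^2\epsilon^h,\qquad\tau'/\tau=\lambda/\lambda^g.\]
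If $g=\id$, the second equation holds and the first can be solved. If $g\ne\id$, one of $\lambda=1$ and $\lambda=i$ solves both. So (c) holds.

It remains to decide when $\nu$ is an invariant of the category. If $g=\id$ it is, since \eqref{eq:change} gives $\tau'=\tau$. Let $g\neq\id$, and put $a=b=v\notin A$ in \eqref{eq:change}. The two factors involving $\xi$ cancel, and $(\overline\lambda/\lambda)^2=(\tau/\tau')^2=1$. Hence
\begin{equation}\label{eq:diag}
\kappa'\big(f(v),f(v)\big)=\kappa(v,v),\qquad\text{while}\qquad\kappa(aw,aw)=\kappa(a,a)\,\epsilon\quad(a\in A).
\end{equation}
If the datum is not exceptional, taking $v=f^{-1}(w')$ gives $\epsilon'=\epsilon$.

If it is exceptional, pick $a_0\in A$ with $\kappa(a_0,a_0)=-1$, and put $v=a_0w$. Choose $\xi$ with $\xi_1=1$ and $\xi_a/\overline{\xi_a}=\kappa(a,v)$ for all $a\in G$. Then $\xi_a\xi_b^a/\xi_{ab}$ is real by \eqref{eq:bicocycle}. With $f=\id$, $h=\id$, and $\lambda=1$, formula \eqref{eq:change} defines a datum of an equivalent category. It has $\kappa'=\kappa$ on $A\times A$ and $\kappa'(A,v)=1$. So $w'=v$, and $\epsilon'=-\epsilon$ by \eqref{eq:diag}. We can therefore reverse $\nu$ without affecting (b), and (b) alone implies (a).
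\end{proof}

\begin{example}\label{ex:counter}
Let $G=\langle a\rangle\times\langle w\rangle\cong(\Z/2\Z)^2$, $A=\langle a\rangle$, and $g\neq\id$. For $\epsilon=\pm1$, let $\chi_\epsilon$ be the symmetric bicharacter on $G$ with
\[\chi_\epsilon(a,a)=-1,\qquad\chi_\epsilon(a,w)=1,\qquad\chi_\epsilon(w,w)=\epsilon.\]
These data are exceptional, so $\cC_\C(G,g,\chi_1,\tau)\simeq\cC_\C(G,g,\chi_{-1},\tau)$. However, \eqref{eq:PSS} has no solution. Its second equation forces $\lambda=\pm1$, and then the first makes $\chi_1$ and $\chi_{-1}$ isomorphic bicharacters on $G$. But $\chi_1$ is degenerate on $G$ and $\chi_{-1}$ is not.

The equivalence can also be checked against the eight tensorator equations in the proof of \cite[Theorem 6.10]{PSS}. In the notation used there, with $x,y\in G$, take $f$ and $h$ trivial, $\varphi(1)=\varphi(w)=1$, $\varphi(a)=\varphi(aw)=i$, and
\[\omega=\varphi,\qquad\psi(x)=\frac1{\varphi(x)^x},\qquad\theta(x,y)=\frac{\varphi(x)^y\varphi(y)}{\varphi(xy)}\in\{\pm1\}.\]
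These solve the equations for $\chi=\chi_1$, $\tau'=\tau$, and the bicharacter $\chi'$ with $\chi'(a,a)=\chi'(a,w)=-1$ and $\chi'(w,w)=1$. This $\chi'$ is $\chi_{-1}$ in the basis $a,aw$. The step of that proof which excludes this solution is the claim that $\varphi(x)/\varphi(x)^y=\varphi(y)/\varphi(y)^x$, which fails for $(x,y)=(a,w)$.
\end{example}

\end{document}
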